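\documentclass[11pt]{amsart}

\usepackage{amsfonts,amssymb,mathtools}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{coro}{Corollary}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem{rmk}[thm]{Remark}

\newcommand{\To}{\longrightarrow}
\newcommand{\bl}{\operatorname{Bl}}
\newcommand{\Spec}{\operatorname{Spec}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\ext}{\operatorname{Ext}}
\newcommand{\bC}{\mathbb{C}}
\newcommand{\bA}{\mathbb{A}^1}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cR}{\mathcal{R}}

\title[Moduli of sheaves and the normal cone]{Moduli of sheaves and deformation to the normal cone: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $Y\subset X$ be smooth complex projective varieties. Zhao proved that the deformation to the normal cone of their moduli spaces of stable sheaves injects into the relative moduli space of the deformation to the normal cone of $Y\subset X$. We give a short proof, free of deformation theory, by comparing two functors of points. It shows in addition that the map is a locally closed immersion, identifies its image, and removes the normality hypothesis from Zhao's criterion for an open immersion.
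\end{abstract}

\maketitle

\section{Introduction}
Let $i:Y\hookrightarrow X$ be a closed subscheme of a complex scheme, with ideal sheaf $I$. Its deformation to the normal cone is
$$
D_{Y/X}:=\Spec_X\cO_X[t,I/t]\To \bA=\Spec\bC[t],
$$
where $\cO_X[t,I/t]\subset\cO_X[t^{\pm1}]$ is the subalgebra generated by $t$ and $t^{-1}I$. Equivalently, it is the complement of $\bl_{Y\times0}(X\times0)$ in $\bl_{Y\times0}(X\times\bA)$ \cite[Section 5.1]{ful}. The blow-down map
$$
q:D_{Y/X}\To X\times\bA
$$
is affine. It is an isomorphism where $t\neq0$, and over $t=0$ it is the projection $\pi:C_{Y/X}\to Y$ of the normal cone followed by $i$.

From now on $X$ and $Y$ are smooth projective varieties, so that $C_{Y/X}=N_{Y/X}$, and $E_0$ is a Gieseker stable sheaf on $Y$. Let $\cM_Y\subset\cM_X$ be the moduli spaces of stable sheaves on $Y$ and $X$ in the numerical classes of $E_0$ and $i_*E_0$. The inclusion is the closed immersion given by $i_*$. Let
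$$
\cM_D:=\cM_{D_{Y/X}/\bA}
$$
be the relative moduli space of properly supported stable sheaves in the class of $i_*E_0$ on the fibres of $D_{Y/X}\to\bA$. Over $\bC^*$, both $\cM_D$ and $D_{\cM_Y/\cM_X}$ equal $\cM_X\times\bC^*$. We write $\cM^\circ\subset\cM_D$ for the open subscheme of sheaves $G$ such that $q_*G$ is stable on $X$.

\begin{theorem}[Theorem \ref{thm:main}]\label{thm1}
The identification over $\bC^*$ extends uniquely to a morphism over $\bA$,
$$
\psi:D_{\cM_Y/\cM_X}\To\cM_D .
$$
It is an isomorphism onto the scheme-theoretic closure of $\cM_X\times\bC^*$ in $\cM^\circ$. In particular $\psi$ is a locally closed immersion, hence injective.

If an open subscheme $U\subset\cM_D$ is a variety, or is flat over $\bA$, then $\psi:\psi^{-1}(U)\to U$ is an open immersion.
\end{theorem}

This contains the main theorem of Zhao \cite[Theorem 1]{zhao}, which states that $\psi$ exists, is injective on points, and is an open immersion over $U$ when $U$ and $\psi^{-1}(U)$ are varieties and $U$ is normal. Zhao's proof is the only earlier one we know. It reduces injectivity to that of a linear map from normal vectors to Higgs fields. That map is identified with a reduced Atiyah class, by a Koszul computation and a specialization argument, and is then controlled through cotangent complexes and obstruction theories \cite[Section 5]{zhao}. The statement about $U$ is deduced from Zariski's main theorem.

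Our proof needs none of these steps. Let $T$ be a scheme over $\bA$ on which $t$ is a non-zero-divisor, and let $F$ be a family of stable sheaves on $X$ with classifying map $f:T\to\cM_X$. One can ask whether $F$ lifts to $D_{Y/X}$, and whether $f$ lifts to $D_{\cM_Y/\cM_X}$. Each lift is unique, and each exists exactly when $F$ restricts over $t=0$ to a family in $\cM_Y$. So $\cM^\circ$ and $D_{\cM_Y/\cM_X}$ have the same $T$-points, and Yoneda's lemma gives the theorem.

The ingredients have precedents. Lemma \ref{lem:maps} is the universal property of dilatations, see \cite[Section 3.2]{BLR} and \cite[Proposition 2.6]{MRR}; a derived version is in \cite{HKR}. The existence half of Lemma \ref{lem:sheaves}, for $T=D_{\cM_Y/\cM_X}$, is Zhao's construction of $\psi$ \cite[Proposition 2.1]{zhao}, and a related computation for one-parameter families appears in \cite{she}. Lemma \ref{lem:spectral} is the usual argument for the spectral correspondence \cite{BNR}, \cite[Section 6]{sim2}. Our contribution is to use these together, as an equivalence valid for every such $T$. All three lemmas are proved below.

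For a curve on a K3 surface, $\cM_D$ is the degeneration to the Hitchin system found by Donagi--Ein--Lazarsfeld \cite{DEL}. Its analogue for abelian surfaces enters the work of de Cataldo--Maulik--Shen \cite{dCMS} on the P=W conjecture. Zhao describes these families in \cite[Corollary 1]{zhao}. Theorem \ref{thm1} gives the same description for any flat family, since $\cM_X\times\bC^*$ is then schematically dense in $\cM_D$:

\begin{coro}
If $\cM_D$ is flat over $\bA$, then $\psi$ identifies $D_{\cM_Y/\cM_X}$ with the dense open subscheme $\cM^\circ$. The complement consists of the sheaves $G$ on $N_{Y/X}$ for which $\pi_*G$ is not stable.
\end{coro}

\subsection*{An example: a line on a quintic threefold}
Zhao shows with K3 fibrations that $\psi$ need not be an open immersion, so the closure in Theorem \ref{thm1} can be smaller than $\cM^\circ$. Here is a variant. Let $L$ be a line with normal bundle $\cO(-1)^{\oplus2}$ on a smooth quintic threefold $X$. Let $Y$ be a smooth hyperplane section containing $L$, and take $E_0=\cO_L$. As $\ext^1_X(\cO_L,\cO_L)=0$, the cone $C_{\cM_Y/\cM_X}$ has a single point over $[\cO_L]$. On the other hand, the graphs of the sections of $N_{Y/X}|_L=\cO_L(1)$ give a plane of sheaves in $\cM^\circ$ with push-forward $\cO_L$. The image of $\psi$ meets this plane only at the origin.

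\subsection*{Notation and convention}
Schemes are of finite type over $\bC$, and varieties are integral. Polarizations are pulled back from $X$. For a scheme $T$ over $\bA$ we put $T_0=V(t)\subset T$ and $D_T=D_{Y/X}\times_{\bA}T$, and we again write $q$ for the affine map $D_T\to X\times T$. We call $T$ \emph{$t$-regular} if multiplication by $t$ is injective on $\cO_T$.

Properly supported sheaves $G,G'$ are numerically equivalent, written $G\equiv G'$, if $\chi(G\otimes V)=\chi(G'\otimes V)$ for all vector bundles $V$. By the projection formula, $i_*$ preserves this relation. Since $K^0(N_{Y/X})=\pi^*K^0(Y)$, the numerical condition on a sheaf $G$ in the special fibre of $\cM_D$ reads $\pi_*G\equiv E_0$.

A \emph{family} over $T$ for $\cM_Y$, $\cM_X$ or $\cM_D$ is a $T$-flat coherent sheaf on $Y\times T$, $X\times T$ or $D_T$, with support proper over $T$, whose fibres at closed points are stable and of the prescribed class. We use two foundational facts.
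\begin{enumerate}
\item[(M1)] Each of these moduli spaces is a quasi-projective scheme representing the \'etale sheafification of the functor of isomorphism classes of families \cite[Theorem 1.21]{sim1}.\footnote{For $\cM_D$, apply the theorem to a projective closure of $D_{Y/X}$ over $\bA$, embedded by a power of the ample bundle $q^*\cO(1)$. Avoiding the boundary and having the prescribed class are open conditions.} Thus every map from $T$ to the moduli space comes from a family \'etale locally on $T$, and two families give the same map if and only if they are isomorphic \'etale locally on $T$.
\item[(M2)] For a $T$-flat coherent sheaf on $X\times T$, stability of the geometric fibres is an open condition on $T$ \cite[Proposition 2.3.1]{HL}.
\end{enumerate}

\section{Deformation to the normal cone}\label{sec2}
This section determines when a map, or a sheaf, lifts to a deformation to the normal cone. Both questions come down to dividing by $t$.

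\begin{lemma}\label{lem:maps}
Let $Z\subset W$ be a closed subscheme. Then $D_{Z/W}$ is $t$-regular, and for every $t$-regular $T$, composition with $D_{Z/W}\to W$ gives a bijection
$$
\Hom_{\bA}(T,D_{Z/W})\cong\{f:T\to W\ :\ f|_{T_0}\text{ factors through }Z\}.
$$
\end{lemma}
\begin{proof}
Let $K$ be the ideal of $Z$. The first claim holds because $\cO_W[t,K/t]$ is a subalgebra of $\cO_W[t^{\pm1}]$.

Unique local lifts glue, so for the second claim we may assume that $f$ is given by a ring map $A\to B$. It extends uniquely to a map of $\bC[t]$-algebras $A[t^{\pm1}]\to B[t^{-1}]$. Since $B\subset B[t^{-1}]$, a lift $A[t,K/t]\to B$ can only be the restriction of this map. The restriction takes values in $B$ if and only if $KB\subset tB$, which says that $f|_{T_0}$ factors through $Z$.
\end{proof}

\begin{lemma}\label{lem:sheaves}
Let $T$ be $t$-regular. Then $q_*$ is an equivalence from $T$-flat quasi-coherent sheaves on $D_T$ to $T$-flat quasi-coherent sheaves $F$ on $X\times T$ satisfying $IF\subset tF$.
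\end{lemma}
\begin{proof}
As $q$ is affine, a quasi-coherent sheaf $G$ on $D_T$ amounts to a quasi-coherent sheaf $F=q_*G$ on $X\times T$ together with an extension of its module structure to
$$
\cR:=q_*\cO_{D_T}=\cO_X[t,I/t]\otimes_{\bC[t]}\cO_T .
$$
Moreover $G$ is $T$-flat if and only if $F$ is.

Let $F$ be any $T$-flat quasi-coherent sheaf on $X\times T$. Then $t$ is injective on $F$, so $F\subset F[t^{-1}]$. Since $\cR[t^{-1}]=\cO_{X\times T}[t^{-1}]$, the module structure of $F[t^{-1}]$ extends to $\cR$ in exactly one way, functorially in $F$. An extension on $F$ must be the restriction of this one. Hence there is at most one, and $\cO_{X\times T}$-linear maps between such sheaves respect it. It exists if and only if $F$ is preserved by the generators $a/t$ of $\cR$, where $a\in I$. This is the condition $IF\subset tF$.
\end{proof}

\section{Spectral correspondence in families}\label{sec3}
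We now add proper support and stability to Lemma \ref{lem:sheaves}, and deduce the theorem. Recall that push-forward along the affine map $q$ is exact and faithful on quasi-coherent sheaves, and commutes with any base change in $T$.

\begin{lemma}\label{lem:spectral}
Let $T$ be any scheme over $\bA$, and $G$ a quasi-coherent sheaf on $D_T$.
\begin{enumerate}
\item $G$ is coherent with support proper over $T$ if and only if $q_*G$ is coherent.
\item If $T$ is a closed point of $\bA$ and $q_*G$ is a stable sheaf, then so is $G$.
\end{enumerate}
\end{lemma}
\begin{proof}
(1) Either condition implies that $G$ is coherent. Let $Z$ be its scheme-theoretic support. If $Z$ is proper over $T$, then $Z\to X\times T$ is proper and affine, hence finite, and $q_*G$ is coherent. Conversely, if $q_*G$ is coherent, then so is $q_*\cO_Z\subset\mathcal{E}nd(q_*G)$. Thus $Z$ is finite over $X\times T$, and proper over $T$.

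(2) The functor $q_*$ takes non-zero proper subsheaves of $G$ to non-zero proper subsheaves of $q_*G$, and it preserves Hilbert polynomials. A subsheaf violating purity or stability of $G$ would therefore give one for $q_*G$.
\end{proof}

By (1), the push-forward of any family for $\cM_D$ is coherent and flat over the base. Applying (M2) on an \'etale cover of $\cM_D$ that carries a universal family, we see that $\cM^\circ$ is indeed open. It contains $\cM_X\times\bC^*$.

\begin{prop}\label{prop:points}
For $t$-regular $T$, push-forward along $q$ induces a bijection, natural in $T$,
$$
\Hom_{\bA}(T,\cM^\circ)\cong\{f:T\to\cM_X\ :\ f|_{T_0}\text{ factors through }\cM_Y\}.
$$
\end{prop}
\begin{proof}
Let $F$ be a family for $\cM_X$ over $T$, with classifying map $f$. By (M1), $f|_{T_0}$ factors through $\cM_Y$ if and only if $F/tF$ is, \'etale locally on $T_0$, the push-forward of a family for $\cM_Y$. This means that
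\begin{equation}\label{eq:cond}
IF\subset tF,\quad\text{and}\quad F_s\equiv E_0\text{ on $Y$ for all closed points }s\in T_0 .
\end{equation}

We claim that $q_*$ is a bijection on isomorphism classes, from families for $\cM_D$ whose fibres lie in $\cM^\circ$ to families for $\cM_X$ satisfying \eqref{eq:cond}. By Lemmas \ref{lem:sheaves} and \ref{lem:spectral}(1), it matches the $T$-flat coherent sheaves $G$ with support proper over $T$ with the $T$-flat coherent sheaves $F$ such that $IF\subset tF$. It remains to compare the conditions on the fibres $G_s$ and $F_s=q_*G_s$.

By Lemma \ref{lem:spectral}(2), the stability requirement on either side is that every $F_s$ be stable. The numerical requirements also agree. For $s\notin T_0$ we have $F_s=G_s$. For $s\in T_0$ we have $F_s=i_*\pi_*G_s$, and both sides ask that $\pi_*G_s\equiv E_0$. This proves the claim.

The bijection commutes with pull-back along maps of $t$-regular schemes, and a scheme \'etale over a $t$-regular scheme is $t$-regular. We may therefore sheafify it in the \'etale topology, and (M1) gives the proposition.
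\end{proof}

\begin{thm}[Theorem \ref{thm1}]\label{thm:main}
Let $\cM'$ be the scheme-theoretic closure of $\cM_X\times\bC^*$ in $\cM^\circ$. There is a unique morphism $\psi:D_{\cM_Y/\cM_X}\to\cM_D$ over $\bA$ extending the identification over $\bC^*$, and it is an isomorphism onto $\cM'$.

If an open subscheme $U\subset\cM_D$ is a variety, or is flat over $\bA$, then $\psi:\psi^{-1}(U)\to U$ is an open immersion.
\end{thm}
\begin{proof}
The ideal of $\cM'$ is the kernel of $\cO_{\cM^\circ}\to\cO_{\cM^\circ}[t^{-1}]$, that is, the $t$-power torsion. So $\cM'$ is $t$-regular, and every $\bA$-morphism from a $t$-regular scheme $T$ to $\cM^\circ$ factors through $\cM'$. Proposition \ref{prop:points} and Lemma \ref{lem:maps} now give natural bijections
$$
\Hom_{\bA}(T,\cM')=\Hom_{\bA}(T,\cM^\circ)\cong\Hom_{\bA}(T,D_{\cM_Y/\cM_X}).
$$
Both $\cM'$ and $D_{\cM_Y/\cM_X}$ belong to the category of $t$-regular schemes. Yoneda's lemma in that category yields an isomorphism between them, and we let $\psi$ be the composite
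$$
D_{\cM_Y/\cM_X}\xrightarrow{\ \sim\ }\cM'\subset\cM^\circ\subset\cM_D .
$$
When $T$ lies over $\bC^*$, the map $q$ is an isomorphism and the bijections above are the tautological ones. Hence $\psi$ extends the given identification. The extension is unique because $\cM_D$ is separated and the locus $t\neq0$ is schematically dense in $D_{\cM_Y/\cM_X}$.

If $U$ is $t$-regular, then $\cM'\cap U=\cM^\circ\cap U$ as schemes, and $\psi$ maps $\psi^{-1}(U)$ isomorphically onto this open subscheme of $U$. This covers every flat $U$, and every variety $U$ on which $t$ is not identically zero. If $t=0$ on $U$, then $t$ is both zero and injective on the structure sheaf of $\psi^{-1}(U)$, so $\psi^{-1}(U)$ is empty.
\end{proof}

By uniqueness, $\psi$ is the morphism constructed in \cite{zhao}. The following remarks are not needed for the proof.

\begin{rmk}
We did not assume that the polarization is generic, or that semistable sheaves are stable. Smoothness served only to rewrite the numerical condition on the special fibre as $\pi_*G\equiv E_0$. If one prefers to fix there only the class of $q_*G$ on $X$, the resulting moduli space contains $\cM_D$ as an open subscheme. So $\psi$ is still a locally closed immersion, and the assertion about $U$ still holds.
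\end{rmk}

\begin{rmk}
Atiyah classes can be avoided because the moduli functor already determines the ideal $J$ of $\cM_Y$ in $\cM_X$. The same observation directly proves \cite[Proposition 3.1]{zhao}, which says that a normal vector is determined by its Higgs field.

Work on an \'etale neighbourhood in $\cM_X$ of a closed point $p\in\cM_Y$, with universal sheaf $F$. A normal vector at $p$ is a module map $v:J\to\bC_p$. Its Higgs field depends linearly on $v$ and is induced by
$$
I\otimes F\To JF\cong J\otimes F\xrightarrow{\ v\ }F_p .
$$
By flatness, the last arrow has kernel $J'F$, where $J'=\ker v$. If the Higgs field vanishes, then $IF\subset J'F$. So $F/J'F$ is a flat family of sheaves on $Y$ over $V(J')$, a scheme with the same points as $V(J)$. By (M1), $V(J')\subset V(J)$ as schemes. Therefore $J'=J$ and $v=0$.
\end{rmk}

\end{document}
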